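# A pointwise proof of the high-dimensional Laplace expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Katsevich proved a nonasymptotic remainder bound of order $(d^2/n)^L$ for the Laplace expansion of $\int_{\mathbb R^d} ge^{-nz}$. We give a short, self-contained proof of the full theorem, with explicit constants. One-variable Taylor expansion along rays bounds the error pointwise in terms of a single function $M$, built from finitely many odd polynomials. One elementary estimate for $M$ then controls the local remainder, the truncation error and the coefficients.

## 1. Background and what is new

The Laplace expansion is classical in fixed dimension [8], and Kirwin [5] gave its coefficients explicitly. In growing dimension, Barber, Drton and Tan [1] and Tang and Reid [7] justified the leading term when, roughly, $d^3\ll n$.

Katsevich [2, Theorem 2.12], building on [3], obtained the expansion to every order with small parameter $d^2/n$, and showed that this rate is sharp. Her theorem allows derivative norms of any size and is explicit in them. Katsevich and Katsevich [4] later used changes of variables to expand the logarithm of the integral when $d^{L+1}\ll n^L$. They assume derivative norms bounded independently of $d$, so their theorem does not contain that of [2]. I know of no other proof of the theorem of [2] in its full generality.

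The proof in [2] uses Cauchy–Schwarz to split the remainder into an exponential factor and a polynomial factor.

- The exponential factor is bounded by showing that the phase concentrates. This uses the log-Sobolev inequality on a convex domain, Herbst's argument, a Lipschitz extension theorem, and estimates of the mean and gradient of the phase.
- The polynomial factor needs a second truncation and concentration argument for odd forms, followed by a Hölder inequality for Bell polynomials.

**The new observation is that the required bound holds pointwise, with an integrable majorant.** This is inequality (18) below. A two-case Taylor estimate replaces the concentration of the phase, and the two factors never have to be separated. The log-Sobolev inequality, Herbst's argument, Lipschitz extension, the second truncation and the $L^p$ estimates all disappear.

What remains is one lemma about fixed odd polynomials. We prove it in full, using the rotation idea of Maurey and Pisier [6, Chapter 2]. The whole proof uses only calculus, Jensen's inequality and basic facts about Gaussian vectors.

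From [2] I keep the scaling parameter $t$, the three-part remainder, the insight that odd forms gain a factor $\sqrt d$, and the extra Taylor step at odd orders. No result of [2] is assumed.

There are two by-products. The constants, left unspecified in [2], become explicit, though they are far from optimal. Also, the factor $R^4$ in the exponent can be removed under a mild condition (Section 5).

## 2. The theorem

Write $|x|$ for the Euclidean norm, and let $Z\sim\mathcal N(0,I_d)$. For a symmetric $j$-linear form $T$, put
$$T[x]=T(x,\dots,x),\qquad \|T\|=\sup_{|u_1|=\dots=|u_j|=1}|T(u_1,\dots,u_j)|.$$

The Bell polynomials are defined by
$$\exp\Big(\sum_{i\ge1}s_i\frac{\tau^i}{i!}\Big)=\sum_{\ell\ge0}B_\ell(s_1,\dots,s_\ell)\frac{\tau^\ell}{\ell!}.$$
Their coefficients are nonnegative, and
$$B_\ell(as_1,\dots,a^\ell s_\ell)=a^\ell B_\ell(s_1,\dots,s_\ell),\qquad (e^h)^{(\ell)}=e^hB_\ell(h',\dots,h^{(\ell)}).\tag{1}$$
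For the first identity, replace $\tau$ by $a\tau$. For the second, expand $e^{h(t+\tau)-h(t)}$ to order $\ell$ in $\tau$.

Fix integers $d,L\ge1$ and reals $n>0$ and $R\ge40$. Put $\epsilon=d/\sqrt n$. Let $g,z:\mathbb R^d\to\mathbb R$ be measurable. Suppose that $z$ has a unique global minimizer $x_0$, with $H=\nabla^2z(x_0)\succ0$. Set
$$f(y)=g(x_0+H^{-1/2}y),\qquad v(y)=z(x_0+H^{-1/2}y)-z(x_0).$$
The hypotheses are the following.

**(H1)** On the ball $|y|\le R\sqrt{d/n}$, we have $f\in C^{2L}$ and $v\in C^{2L+2}$.

**(H2)** For $|y|\ge R\sqrt{d/n}$, we have $v(y)\ge\frac13\sqrt{d/n}\,|y|$ and $|f(y)|\le\exp(\sqrt{dn}\,|y|/12)$.

For $0\le r\le R$, let
$$c_k(r)=\sup_{|y|\le r\sqrt{d/n}}\|\nabla^kv(y)\|,\qquad c_{k,g}(r)=\sup_{|y|\le r\sqrt{d/n}}\|\nabla^kf(y)\|.$$
If $k$ is even or $r=0$, put
$$\alpha_k(r)=d^{1-\lceil k/2\rceil}c_{k+2}(r),\qquad \alpha_{k,g}(r)=d^{-\lceil k/2\rceil}c_{k,g}(r).$$
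For odd $k$, put
$$\alpha_k(R)=\alpha_k(0)+\epsilon\,\alpha_{k+1}(R),\qquad \alpha_{k,g}(R)=\alpha_{k,g}(0)+\epsilon\,\alpha_{k+1,g}(R).$$
Finally, for $r\in\{0,R\}$, let
$$\mathcal A_k(r)=\sum_{\ell=0}^k\alpha_{k-\ell,g}(r)\,B_\ell\big(\alpha_1(r),\dots,\alpha_\ell(r)\big).$$

These are the hypotheses and quantities of [2], written in coordinates where the Hessian is the identity. Two evident misprints are corrected: the ball in (H1) is centred at the minimizer, and $\bar c_{k,g}(0)$ in [2] is read as $c_{k,g}(0)$.

**Theorem** (Katsevich [2], here with explicit constants). *Assume (H1) and (H2), and put $C_L=45L\cdot3^{8L}(8L)!$. Then*
$$\frac{e^{nz(x_0)}\sqrt{\det H}}{(2\pi/n)^{d/2}}\int_{\mathbb R^d}ge^{-nz}\,dx=g(x_0)+\sum_{k=1}^{L-1}A_{2k}n^{-k}+\kappa_L+\nu_L+\nu_{U^c},\tag{2}$$
*where*
$$|\kappa_L|\le C_L\,e^{(R^4c_3(R)^2+c_4(R))\epsilon^2}\mathcal A_{2L}(R)\,\epsilon^{2L},\tag{3}$$
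$$|\nu_L|\le LC_L\,e^{-(R-1)^2d/4}\max_{0\le k\le 2L-1}\mathcal A_k(0)\epsilon^k,\tag{4}$$
$$|\nu_{U^c}|\le e^{-Rd/16},\tag{5}$$
$$n^{-k}|A_{2k}|\le C_k\,\mathcal A_{2k}(0)\,\epsilon^{2k}\qquad(1\le k\le L-1).\tag{6}$$
*The coefficients are*
$$A_k=\frac1{k!}\sum_{\ell=0}^k\binom k\ell\,\mathbb E\left[\nabla^{k-\ell}f(0)[Z]\;B_\ell\left(-\frac{\nabla^3v(0)[Z]}{2\cdot3},\dots,-\frac{\nabla^{\ell+2}v(0)[Z]}{(\ell+1)(\ell+2)}\right)\right].\tag{7}$$
*Equivalently, they are given by Kirwin's formula*
$$A_k=\sum_{p=0}^k\frac{(-1)^p}{p!}\sum_{\beta,\gamma_1,\dots,\gamma_p}\mu(\beta+\gamma_1+\dots+\gamma_p)\,\frac{\partial^\beta f(0)}{\beta!}\prod_{i=1}^p\frac{\partial^{\gamma_i}v(0)}{\gamma_i!}.\tag{8}$$
*The inner sum runs over multi-indices with $|\gamma_i|\ge3$ and $|\beta|+\sum_i(|\gamma_i|-2)=k$. Here $\mu(\beta)=\mathbb EZ^\beta$, which equals $\prod_i(\beta_i-1)!!$ if every $\beta_i$ is even, and $0$ otherwise.*

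In [2], the bound (5) has an additional factor $d$.

## 3. One lemma

The trivial bound on a form of order $j$ is $|T[x]|\le\|T\||x|^j$, and $|Z|$ is typically about $\sqrt d$. The lemma says that for odd $j$, one factor $|Z|$ can be replaced by a quantity of order one.

**Lemma.** *Let $\mathcal T$ be a family of $m\ge1$ symmetric forms of odd orders on $\mathbb R^d$. Let $M(x)$ be the least number $M\ge0$ such that*
$$|x|\le\sqrt d+M\qquad\text{and}\qquad|T[x]|\le3^j\|T\|\,M\,(\sqrt d+M)^{j-1}\tag{9}$$
*for every $T\in\mathcal T$, where $j$ is the order of $T$. Then*
$$\mathbb Ee^{\lambda M(Z)}\le(2m+2)\,e^{\lambda^2/2}\qquad(\lambda\ge0).$$

*Proof.* Put $a=\sqrt d+\lambda$. Since $2|Z|\le a+|Z|^2/a$,
$$\mathbb Ee^{\lambda|Z|}\le e^{\lambda a/2}(1-\lambda/a)^{-d/2}=e^{\lambda a/2}(1+\lambda/\sqrt d)^{d/2}\le e^{\lambda\sqrt d+\lambda^2/2}.$$

Let $Y$ be an independent copy of $Z$, and set
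$$Z_s=Z\cos s+Y\sin s,\qquad \dot Z_s=-Z\sin s+Y\cos s.$$
For each $s$, these are independent standard Gaussian vectors. For $T\in\mathcal T$ of order $j$, define (with $0/0=0$)
$$\xi_s=\frac{T(Z_s,\dots,Z_s,\dot Z_s)}{\|T\|\,|Z_s|^{j-1}},\qquad \eta_T=\frac1\pi\int_0^\pi|\xi_s|\,ds.$$
Given $Z_s$, the variable $\xi_s$ is a centred Gaussian of variance at most $1$. By Jensen's inequality,
$$\mathbb Ee^{\lambda\eta_T}\le\frac1\pi\int_0^\pi\mathbb Ee^{\lambda|\xi_s|}\,ds\le2e^{\lambda^2/2}.$$
Let $N$ be the largest of $|Z|-\sqrt d$, $|Y|-\sqrt d$ and the $\eta_T$. Adding the bounds above gives $\mathbb Ee^{\lambda N}\le(2m+2)e^{\lambda^2/2}$.

It remains to see that $M(Z)\le N$. We have $|Z_s|\le\sqrt2(\sqrt d+N)$. Since $Z_\pi=-Z$ and $j$ is odd,
$$|T[Z]|=\frac12\left|\int_0^\pi\frac{d}{ds}T[Z_s]\,ds\right|\le\frac{\pi j}2\,2^{(j-1)/2}\,\|T\|\,N\,(\sqrt d+N)^{j-1}.$$
The numerical factor is at most $3^j$, because $\pi j/2\le2^j$. So $N$ satisfies (9) at $x=Z$. ∎

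## 4. Proof of the theorem

Put
$$F(x)=f(x/\sqrt n),\qquad W(x)=nv(x/\sqrt n)-\tfrac12|x|^2,\qquad U=\{|x|<R\sqrt d\}.$$
By a change of variables, the left side of (2) equals $\mathbb E[Fe^{-W}]$. Here and below, functions inside an expectation are evaluated at $Z$. Note that $W$, $\nabla W$ and $\nabla^2W$ vanish at $0$.

Apply the lemma to the $2L$ forms $\nabla^kF(0)$ and $\nabla^{k+2}W(0)$ with $k=1,3,\dots,2L-1$. Write $M=M(x)$ and $K=3(1+M)$. If $T$ is one of these forms, or any form of even order, then (9) gives
$$|T[x]|\le\|T\|\,d^{\lfloor j/2\rfloor}K^j,\tag{10}$$
where $j$ is the order of $T$.

Since $K^{8L}\le3^{8L}(8L)!\,e^{1+M}$ and $(\lambda+1)^2/2\le\lambda^2+1$, and since $e^2(4L+2)\le45L$, the lemma also gives
$$\mathbb E\big[K^{8L}e^{\lambda M}\big]\le C_Le^{\lambda^2}\qquad(\lambda\ge0).\tag{11}$$

### Step 1. Expansion along a ray

Fix $x\in U$. For $0\le t\le1$, let
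$$w(t)=\int_0^1(1-s)\,\nabla^2W(stx)[x]\,ds,\qquad \phi(t)=F(tx)e^{-w(t)}.$$
Both functions are $C^{2L}$ by (H1). We have $w(0)=0$, and Taylor's formula gives $w(t)=W(tx)/t^2$ for $t>0$. In particular, $\phi(1)=F(x)e^{-W(x)}$.

Differentiating, and using Leibniz's rule and (1), we get
$$w^{(k)}(t)=\int_0^1s^k(1-s)\,\nabla^{k+2}W(stx)[x]\,ds,\tag{12}$$
$$\frac{\phi^{(k)}(t)}{k!}=e^{-w(t)}\sum_{\ell=0}^k\frac{\nabla^{k-\ell}F(tx)[x]\;B_\ell\big(-w'(t),\dots,-w^{(\ell)}(t)\big)}{(k-\ell)!\,\ell!}.\tag{13}$$

Let $P_k(x)=\phi^{(k)}(0)/k!$. By (12),
$$w^{(k)}(0)=\frac{\nabla^{k+2}W(0)[x]}{(k+1)(k+2)}.$$
So $P_k$ is a polynomial, which we regard as defined on all of $\mathbb R^d$. By (13) and (1),
$$P_0=g(x_0),\qquad P_k(-x)=(-1)^kP_k(x),\qquad \mathbb EP_k=n^{-k/2}A_k,\tag{14}$$
with $A_k$ as in (7).

We can also compute $P_k$ by replacing $F(tx)$ and $w(t)$ with their Taylor polynomials. Thus $n^{k/2}P_k(x)$ is the coefficient of $t^k$ in
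$$\Big(\sum_{|\beta|\le k}\frac{\partial^\beta f(0)}{\beta!}x^\beta t^{|\beta|}\Big)\sum_{p=0}^k\frac{(-1)^p}{p!}\Big(\sum_{3\le|\gamma|\le k+2}\frac{\partial^\gamma v(0)}{\gamma!}x^\gamma t^{|\gamma|-2}\Big)^p.$$
Multiplying out and taking expectations gives (8).

### Step 2. The derivatives

We claim that, for $k\le2L$,
$$|\nabla^kF(tx)[x]|\le\alpha_{k,g}(R)(\epsilon K^4)^k,\qquad|\nabla^{k+2}W(tx)[x]|\le\alpha_k(R)(\epsilon K^4)^k.\tag{15}$$
Here $k\ge0$ in the first bound and $k\ge1$ in the second.

The two forms have norms at most $n^{-k/2}c_{k,g}(R)$ and $n^{-k/2}c_{k+2}(R)$. Also $n^{-k/2}d^{\lfloor k/2\rfloor}=\epsilon^kd^{-\lceil k/2\rceil}$. For even $k$, (10) therefore bounds the left sides of (15) by
$$\alpha_{k,g}(R)\epsilon^kK^k\qquad\text{and}\qquad\alpha_k(R)\epsilon^kK^{k+2}.$$
At $t=0$, (10) gives these bounds for $k$ of either parity and all $x\in\mathbb R^d$, with $0$ in place of $R$.

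For odd $k$, the mean value theorem in $t$ now gives
$$|\nabla^{k+2}W(tx)[x]|\le\alpha_k(0)\epsilon^kK^{k+2}+\alpha_{k+1}(R)\epsilon^{k+1}K^{k+3}\le\alpha_k(R)\epsilon^kK^{k+3}.$$
In the same way, $|\nabla^kF(tx)[x]|\le\alpha_{k,g}(R)\epsilon^kK^{k+1}$. This proves (15), since $K\ge1$ and $k+3\le4k$ for $k\ge1$.

By (12), $|w^{(k)}(t)|$ also obeys the second bound in (15). Substitute into (13) and use the homogeneity in (1). This gives
$$\frac{|\phi^{(k)}(t)|}{k!}\le e^{-w(t)}\mathcal A_k(R)\,\epsilon^kK^{4k}\quad(x\in U),\qquad |P_k(x)|\le\mathcal A_k(0)\,\epsilon^kK^{4k}\quad(x\in\mathbb R^d).\tag{16}$$

### Step 3. The exponent

Let $x\in U$ and $0<t\le1$. We apply Taylor's theorem to $W(tx)=t^2w(t)$ in one of two ways.

If $M\le\sqrt d$, then $|x|\le2\sqrt d$. Keeping the cubic term and using (9),
$$|w(t)|\le\frac{|\nabla^3W(0)[x]|}6+\frac{c_4(2)|x|^4}{24n}\le18\,c_3(0)\,\epsilon M+c_4(2)\,\epsilon^2.\tag{17a}$$

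If $M>\sqrt d$, then $|x|\le2M$, so $|x|^3\le2R^2dM$. Hence
$$|w(t)|\le\frac{c_3(R)|x|^3}{6\sqrt n}\le\tfrac13R^2c_3(R)\,\epsilon M.\tag{17b}$$

In both cases $|w(t)|\le R^2c_3(R)\epsilon M+c_4(R)\epsilon^2$. Taylor's theorem for $\phi$ on $[0,1]$, together with (16), now shows that for every $x\in U$,
$$\boxed{\ \Big|Fe^{-W}-\sum_{k<2L}P_k\Big|\le\mathcal A_{2L}(R)\,\epsilon^{2L}\,K^{8L}\exp\big(R^2c_3(R)\,\epsilon M+c_4(R)\,\epsilon^2\big).\ }\tag{18}$$

### Step 4. Integration

Define
$$\kappa_L=\mathbb E\Big[\Big(Fe^{-W}-\sum_{k<2L}P_k\Big)\mathbf 1_U\Big],\qquad\nu_L=-\sum_{k<2L}\mathbb E[P_k\mathbf 1_{U^c}],\qquad\nu_{U^c}=\mathbb E[Fe^{-W}\mathbf 1_{U^c}].$$
For odd $k$, the polynomial $P_k$ is odd, so $\mathbb EP_k=\mathbb E[P_k\mathbf 1_{U^c}]=0$. Thus (2) follows from (14).

Three of the four bounds come from (11), with three choices of $\lambda$.

- **Bound (3).** Integrate (18) and take $\lambda=R^2c_3(R)\epsilon$.
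- **Bound (4).** Take $\lambda=(R-1)\sqrt d/2$. On $U^c$ we have $M\ge2\lambda$ by (9), so $\mathbf 1_{U^c}\le e^{\lambda M-2\lambda^2}$. Hence $\mathbb E[K^{8L}\mathbf 1_{U^c}]\le C_Le^{-(R-1)^2d/4}$. Now apply (16) to the $L$ even terms of $\nu_L$.
- **Bound (6).** Taking $\lambda=0$ and using (14) and (16) gives $n^{-L}|A_{2L}|\le C_L\mathcal A_{2L}(0)\epsilon^{2L}$. The hypotheses remain true when $L$ is replaced by any $k$ with $1\le k<L$, which gives (6).

For (5), use (H2) and $\sum_i|x_i|\le\sqrt d\,|x|$. On $U^c$,
$$|F(x)|\,e^{-W(x)-|x|^2/2}\le e^{-\sqrt d\,|x|/4}\le e^{-Rd/8}\prod_{i=1}^de^{-|x_i|/8}.$$
Integrating over $\mathbb R^d$ gives
$$|\nu_{U^c}|\le e^{-Rd/8}\Big(\frac{16}{\sqrt{2\pi}}\Big)^d\le e^{-Rd/8+2d}\le e^{-Rd/16}.$$
This also shows that the integral in (2) converges absolutely. The theorem is proved. ∎

## 5. Two complements

**The refined weights of [2].** Remark 4.9 of [2] notes that, for odd $k$, one may replace $\alpha_k(R)$ and $\alpha_{k,g}(R)$ by
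$$\min\{\alpha_k(R),\,d^{1-k/2}c_{k+2}(R)\}\qquad\text{and}\qquad\min\{\alpha_{k,g}(R),\,d^{-k/2}c_{k,g}(R)\}.$$
Our proof covers this version too. The trivial bound $|T[x]|\le\|T\|d^{j/2}K^j$ gives (15) with the second entry of each minimum, and the rest is unchanged.

**Removing $R$ from the exponent.** The exponential factor in (3) stays bounded only if $R^2c_3(R)\,d/\sqrt n$ does. The pointwise argument gives an exponent independent of $R$, under a condition on a quantity that is smaller by the factor $R\sqrt d$.

**Corollary.** *Assume (H1), (H2) and $R\,c_3(R)\sqrt{d/n}\le\frac12$. Then*
$$|\kappa_L|\le C'_L\,e^{(243\,c_3(0)^2+c_4(2))\epsilon^2}\mathcal A_{2L}(R)\,\epsilon^{2L},$$
*where $C'_L$ depends only on $L$.*

*Proof.* The middle term of (17b) is now at most $|x|^2/12\le M^2/3$. In (17a), use $18c_3(0)\epsilon M\le243c_3(0)^2\epsilon^2+M^2/3$. So (18) holds with the exponent replaced by
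$$\big(243c_3(0)^2+c_4(2)\big)\epsilon^2+M^2/3.$$
By the lemma and Markov's inequality, $\mathbb P(M(Z)\ge s)\le(4L+2)e^{-s^2/2}$ for $s\ge0$. Hence $\mathbb E[K^{8L}e^{M^2/3}]$ is bounded in terms of $L$ alone. ∎
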